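\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cM}{\mathcal M}
\newcommand{\MI}{{\rm M}_{\rm I}}
\newcommand{\MII}{{\rm M}_{\rm II}}
\newcommand{\MK}{{\rm M}_{K}}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
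\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\st}{{}^*t}
\newcommand{\Sol}{{\rm Sol}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\Db}{{\rm Diff}_{\rm b}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[The Unruh state for Teukolsky fields: a short proof]{A short proof that the Unruh state for bosonic Teukolsky fields on subextreme Kerr spacetimes is Hadamard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"afner and Klein have quantized the Teukolsky scalars of spin $0,\pm1,\pm2$ on subextreme Kerr spacetimes and shown that the Unruh state exists and is Hadamard up to the inner horizon. We give a simpler proof of their full theorem. In the black hole exterior, superradiant covectors are treated by an interior elliptic estimate on a cylinder where a suitable Killing field is timelike. In the interior, a support argument reduces the problem to a compact part of the horizon. Millet's decay theorem enters only through its statement. Beyond it, the proof uses no semiclassical estimates and no information about trapped null geodesics.
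\end{abstract}

\maketitle

\section{Introduction}

Without a full theory of quantum gravity, one can still quantize linear perturbations of a given spacetime. Rotating black holes are a natural place to do this. Their electromagnetic and gravitational perturbations are encoded in gauge invariant scalars, which solve the Teukolsky equation \cite{Teu}. These scalars were first quantized by Candelas, Chrzanowski and Howard \cite{CCH}, and a formulation based on the Hertz potential is due to Iuliano and Zahn \cite{IZ}.

Predictions require a state, and renormalization requires this state to be Hadamard. By the work of Radzikowski \cite{Ra}, this is a condition on the wavefront set of the two-point function. For a black hole formed by collapse, the expected state is that of Unruh \cite{Un}. It is prescribed on the past boundary of the spacetime, as the vacuum for the Kruskal coordinate on the horizon $\sH$ and the vacuum for time translations on past null infinity $\sI_-$. Its Hadamard property was proved for scalar fields on Schwarzschild in \cite{DMP}, for massless fermions on Kerr in \cite{GHW,HK24}, and for scalar fields on Kerr--de Sitter, assuming mode stability, in \cite{Kl,Kl25}.

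The bosonic Teukolsky fields on Kerr were treated by H\"afner and Klein \cite{HK}, and we know of no other proof of their result. The main obstacle is superradiance. Each of the two parts of the state obeys a spectral condition for its own Killing field, but neither field is timelike in the whole exterior. The proof in \cite{HK} therefore distinguishes null geodesics by their past behaviour. Trapped geodesics are handled by KMS analyticity and the study of the trapped set in \cite{HK24}. Geodesics from $\sH$ are handled by a decomposition of the propagator with several cutoffs. For geodesics from $\sI_-$ to $\sI_+$, the authors return to the proof of Millet's decay theorem \cite{Mi} and combine its semiclassical radial point, propagation and trapping estimates.

Our proof replaces this analysis by two observations. The first concerns the exterior. Suppose that the Killing field attached to one boundary component is not positive on a future null covector $\xi$. Then another Killing field $X$ annihilates $\xi$ and is timelike on a cylinder $\{r=r_0\}$ which separates the base point of $\xi$ from that component. Near the cylinder, the equation controls all derivatives of a solution by its $X$-derivatives, and these cost nothing on a test function oscillating with covector $\xi$. Hence only a smooth part of the solution reaches the boundary component. This settles every covector over the exterior without following any geodesic.

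The second observation is used for the interior. Near a point of $\sH$, the contribution of the rest of the boundary is a solution of the field equation which vanishes on one side of $\sH$. It therefore has no singularities transversal to $\sH$.

The construction of the state also becomes shorter. We parametrize physical solutions by their Hertz potential, so that the two-point functions are sums of squares and the angular Teukolsky--Starobinsky operator never has to be inverted. The symplectic form is carried to the boundary along cylinders, by dominated convergence.

Several ingredients are not ours. The phase space, its physical subspace and the state are those of \cite{HK}. Wavefront sets of Hilbert space valued distributions were introduced in this context in \cite{SVW}. Deducing microlocal regularity from a spectral condition goes back to \cite{SV}, and to \cite{DMP} for the Unruh state. The treatment of a compact part of the horizon follows \cite{Hol,Mo,DMP,Kl}. The geometry behind the first observation is familiar from Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS}: the span of $\partial_t$ and $\partial_\varphi$ contains timelike directions, commuting with these gives elliptic estimates, and superradiant frequencies are not trapped. The last fact also underlies \cite{HK24}. What we add is the use of this geometry as a barrier between a source and the boundary.

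With the definitions given below, we prove the main theorem of \cite{HK}.

\begin{theorem}\label{thm:main}
Let $|a|<M$ and $s\in\{0,1,2\}$, and let $\cM=\MI\cup\sH_+\cup\MII$ be the Kerr exterior together with the interior up to the inner horizon.
\begin{enumerate}
\item Pairs of Teukolsky fields of spin $s$ and $-s$ form a charged symplectic space $(\Sol_s,\sigma)$, and so define a CCR-algebra $\cA_s$.
\item The physical subspace $\Sol_{s,p}$ is isomorphic to the space of Hertz potentials. It generates a subalgebra $\cA_{s,p}$, the CCR-algebra of the Hertz potential.
\item The Unruh state is a well-defined quasi-free state on $\cA_{s,p}$.
\item The Unruh state is Hadamard on all of $\cM$.
\end{enumerate}
\end{theorem}

Apart from general theory and the Kruskal geometry, we quote two results on Kerr: the classical Teukolsky--Starobinsky identities (Theorem~\ref{thm:TS}) and Millet's decay estimates (Theorem~\ref{thm:Millet}). Both are also inputs of \cite{HK}. No result proved in \cite{HK} is used.

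\subsection{Outlook}
The argument in the exterior needs only the two Killing fields and decay estimates with a finite loss of derivatives. It may therefore be useful for other fields and other rotating black holes, but we do not pursue this. We also do not discuss the reconstruction of the metric perturbation. For recent progress on Hadamard states for linearized gravity itself, see \cite{GMW}.

\subsection{Structure of the paper}
Section~\ref{sec:Kerr} contains two geometric lemmas, and Section~\ref{sec:Teuk} sets up the fields and their phase space. Decay estimates and boundary values are discussed in Section~\ref{sec:decay}. In Section~\ref{sec:flux} we express the symplectic form on the boundary and identify the physical subspace. The state is constructed in Section~\ref{sec:state}, and its Hadamard property is proved in Section~\ref{sec:Had}.

\subsection{Preliminaries, notations, and conventions}
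The signature is $(+---)$, sesquilinear forms are antilinear in the first argument, and $\ip{\tau}=(1+\tau^2)^{1/2}$. We put $\hat y(k)=(2\pi)^{-1/2}\int e^{ik\tau}y(\tau)\,d\tau$, so that $i\partial_\tau$ becomes multiplication by $k$. The space of smooth compactly supported sections over an open set $O$ is $\Gamma_c(O)$, the bundle being clear from the context.

The sets of nonzero future and past directed null covectors are $\cN^\pm$, and $\cN=\cN^+\cup\cN^-$. We write $(x,\xi)\sim(y,\eta)$ for two points on the same null bicharacteristic. A nonzero covector $(x,\xi;y,\eta)$ lies outside the primed wavefront set $\WF'(W)$ of a bidistribution $W$ if, for some cutoffs $\chi,\chi'$ which are nonzero at $x,y$, the function $W(\chi e^{i\xi'\cdot},\chi'e^{-i\eta'\cdot})$ decreases rapidly for $(\xi',\eta')$ in a conic neighbourhood of $(\xi,\eta)$.

We use the standard theory of Green operators \cite{BGP,Ba}, propagation of singularities \cite{DH}, and the restriction theorem for wavefront sets \cite[Theorem 8.2.4]{Ho}. Recall from \cite[Theorem 6.5.3]{DH} that the difference $G$ of the advanced and retarded Green operators of a normally hyperbolic operator satisfies
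\begin{equation}\label{eq:WFG}
\WF'(G)\subset\{(x,\xi;y,\eta)\in\cN\times\cN:\ (x,\xi)\sim(y,\eta)\}.
\end{equation}

\section{The Kerr spacetime}\label{sec:Kerr}

\subsection{The Kruskal extension}
Let $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$ with $r_-<r_+$, and put
\[
\varrho^2=r^2+a^2\cos^2\theta,\qquad \kappa=\frac{r_+-M}{r_+^2+a^2},\qquad \Omega=\frac a{r_+^2+a^2}.
\]
The exterior $\MI=\R_t\times(r_+,\infty)_r\times\Sp_{\theta,\varphi}$ carries the metric
\[
g=\frac{\Delta}{\varrho^2}(dt-a\sin^2\theta\,d\varphi)^2-\frac{\sin^2\theta}{\varrho^2}\big((r^2+a^2)d\varphi-a\,dt\big)^2-\frac{\varrho^2}{\Delta}dr^2-\varrho^2d\theta^2,
\]
with $dt$ future directed. With $r_*=\int(r^2+a^2)\Delta^{-1}dr$ and $\varphi_0=\int a\Delta^{-1}dr$, set
\[
t^*=t+r_*,\quad \varphi^*=\varphi+\varphi_0,\qquad \st=t-r_*,\quad {}^*\varphi=\varphi-\varphi_0,
\]
\[
U=-e^{-\kappa\,\st},\qquad V=e^{\kappa t^*},\qquad \varphi_+=\varphi-\Omega t .
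\]
The metric extends analytically to $\MK=\R_U\times\R_V\times\Sp_{\theta,\varphi_+}$ \cite{ON}, which is globally hyperbolic \cite[Proposition 5.4]{GHW}. On $\MK$ we have $r>r_-$ and $\Delta=\gamma(r)UV$, with $\gamma$ analytic and nowhere zero. The relevant regions are
\[
\cM=\{V>0\},\quad \MI=\{U<0<V\},\quad \MII=\{U,V>0\},\quad \sH_+=\{U=0<V\}.
\]
The past boundary of $\cM$ has two components. One is the null hypersurface $\sH=\{V=0\}$, with future directed generator $\partial_U$. We put $\sH_-=\sH\cap\{U<0\}$. The other is $\sI_-=\R_{t^*}\times\Sp_{\theta,\varphi^*}$, reached as $r\to\infty$ at fixed $(t^*,\theta,\varphi^*)$. Their Killing fields are
\[
v_\sH=\partial_t+\Omega\partial_\varphi=\kappa(V\partial_V-U\partial_U),\qquad v_\sI=\partial_t .
\]
The symbol $\#$ stands for $\sH$ or $\sI$. The reflection $\iota:(t,\varphi)\mapsto(-t,-\varphi)$ is an isometry which maps $(U,V)$ to $(-V,-U)$ and reverses time.

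All support properties below come from the following lemma.

\begin{lemma}\label{lem:causal}
Let $b(r)=\int_0^r a^2(x^2+a^2)^{-1}dx$, a bounded function. Then $\tilde U=Ue^{-\kappa b(r)}$ and $\tilde V=Ve^{-\kappa b(r)}$ are nondecreasing along future directed causal curves in $\MK$.
\end{lemma}

\begin{proof}
On $\cM$ we have $\tilde V=e^{\kappa\tau}$ with $\tau=t^*-b$. Since $\Delta\le r^2+a^2$,
\[
\varrho^2g^{-1}(d\tau,d\tau)=-a^2\sin^2\theta+2(r^2+a^2)b'-\Delta b'^2\ge a^2-\frac{a^4}{r^2+a^2}\ge0 .
\]
By continuity and the isometry $(U,V)\mapsto(-U,-V)$, the nowhere vanishing form $d\tilde V$ is causal on all of $\MK$. It is future directed, because $\partial_t\tilde V>0$ at large $r$ in $\MI$. Finally, $\tilde U=-\tilde V\circ\iota$.
\end{proof}

In particular $\cM$ and $\MI$ are causally convex in $\MK$. They are thus globally hyperbolic, and their Green operators are restrictions of those of $\MK$.

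\subsection{Timelike Killing fields}
For $c\in\R$ let $X_c=\partial_t+c\partial_\varphi$.

\begin{lemma}\label{lem:barrier}
Let $(x,\xi)\in\cN^+$ with $x\in\MI$, and suppose that $\xi(v_\#)\le0$. Then $\xi(\partial_\varphi)\ne0$, and there are $c$ and $r_0$ such that $\xi(X_c)=0$ and $X_c$ is timelike on $\{r=r_0\}$. Here $r_+<r_0<r(x)$ if $\#=\sH$, and $r_0>r(x)$ if $\#=\sI$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:gXX}
\varrho^2g(X_c,X_c)=\Delta(1-ac\sin^2\theta)^2-\sin^2\theta\,\big((r^2+a^2)c-a\big)^2 .
\end{equation}
So for $c(r)=a/(r^2+a^2)$, the field $X_{c(r)}$ is timelike and future directed on the cylinder of radius $r>r_+$. The continuous function $p(r)=\xi(\partial_t)+c(r)\xi(\partial_\varphi)$ satisfies
\[
p(r_+)=\xi(v_\sH),\qquad p(r(x))>0,\qquad p(\infty)=\xi(v_\sI).
\]
By assumption it is not constant, so $\xi(\partial_\varphi)\neq0$. If $\xi(v_\#)<0$, then $p$ has a zero $r_0$ in the required interval, and we take $c=c(r_0)$.

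If $\xi(v_\#)=0$, we take $X_c=v_\#$. The field $v_\sI$ is timelike for $r>2M$. The field $v_\sH$ is timelike for small $r-r_+>0$: for $c=\Omega$ the first term in \eqref{eq:gXX} is at least $(1-a\Omega)^2(r_+-r_-)(r-r_+)$, with $a\Omega<1$, and the second is $O((r-r_+)^2)$.
\end{proof}

\section{The Teukolsky operator and phase space}\label{sec:Teuk}

\subsection{The Teukolsky operator}
A function $u$ on $\Sp$ minus the poles is a smooth function of spin weight $s$ if $e^{is\varphi}u$ extends smoothly to $\theta=0$ and $e^{-is\varphi}u$ to $\theta=\pi$. Let $\cB(s,w)$, for $w=\pm s$, be the line bundle of scalars of spin weight $s$ and boost weight $w$. If $(l,n,m)$ is the Kinnersley tetrad, the Kruskal tetrad $(-Ul,-U^{-1}n,m)$ is regular on $\MK$ away from the axis. Concretely, then, a section of $\cB(s,w)$ is a smooth function $u^U$ of spin weight $s$ on $\R^2\times\Sp_{\theta,\varphi_+}$, and its Kinnersley component is
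\[
u=(-U)^{-w}u^U\qquad(U\neq0).
\]
Formulas without the superscript $U$ refer to Kinnersley components. The fields $\partial_t$ and $\partial_\varphi$ act on sections by differentiating these components, and this action is smooth on $\MK$.

In Boyer--Lindquist coordinates put
\[
Z=(r^2+a^2)\partial_t+a\partial_\varphi,\qquad \cD_\pm=\partial_r\pm Z/\Delta,\qquad Y=a\sin\theta\,\partial_t+\frac{\partial_\varphi}{\sin\theta},
\]
and define $P_w=-(\cR_w+\cS)$ on $\cB(s,w)$ by
\begin{align}
\cR_w&=\partial_r\Delta\partial_r-Z^2/\Delta+w(\Delta'\cD_++1-4r\partial_t),\label{eq:R}\\
\cS&=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+Y^2+2is\cot\theta\Big(\frac{\partial_\varphi}{\sin\theta}-a\sin\theta\,\partial_t\Big)-s^2\cot^2\theta .\nonumber
\end{align}
Then $P_s=\varrho^2T_s$ and $P_{-s}=\varrho^2\overline{T_{-s}}$, where $T_{\pm s}$ are the Teukolsky operators \cite{Teu}. They have the tetrad covariant form \cite{BCJR}
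\[
T_{\pm s}=g^{ab}(\nabla_a\pm2s\Gamma_a)(\nabla_b\pm2s\Gamma_b)-4s^2\Psi_2,
\]
where $\Gamma$ is a connection form and $\Psi_2$ is the Weyl scalar. Hence $P_w$ has analytic coefficients on $\MK$, is normally hyperbolic up to the factor $\varrho^2$, and commutes with $\partial_t$ and $\partial_\varphi$. For sections $v$ of $\cB(s,-s)$ and $u$ of $\cB(s,s)$ the product $\bar vu$ is a scalar, and
\begin{equation}\label{eq:current}
\bar v\,P_su-\overline{P_{-s}v}\,u=\varrho^2\nabla^aJ_a,\qquad J_a=\bar v(\nabla_a+2s\Gamma_a)u-u(\nabla_a-2s\Gamma_a)\bar v .
\end{equation}
So $P_s$ and $P_{-s}$ are formal adjoints for the pairing $\ip{v,u}=\overline{\ip{u,v}}=\int\bar vu\,\varrho^{-2}d{\rm vol}_g$. On $\MI$ this measure is $dt\,dr\,d^2\omega$, with $d^2\omega$ the area element of $\Sp$.

\subsection{The classical phase space}
Let $G_w^+$ and $G_w^-$ be the retarded and advanced Green operators of $P_w$, and $G_w=G_w^--G_w^+$. Then $G_s^*=-G_{-s}$. Let $\cT_w$ be the space of smooth space-compact solutions of $P_wu=0$ on $\cM$. The map $G_w:\Gamma_c(\cM)\to\cT_w$ is onto, with kernel $P_w\Gamma_c(\cM)$. Therefore
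\[
\beta(G_{-s}f,u):=\ip{f,u}
\]
is a well-defined pairing of $\cT_{-s}$ with $\cT_s$. It also satisfies $\beta(v,G_sh)=-\ip{v,h}$, so it is nondegenerate in both arguments.

\begin{definition}
The phase space is $\Sol_s=\cT_s\oplus\cT_{-s}$, with the form
\[
\sigma\big((u,v),(u',v')\big)=(-1)^s\big(\beta(v,u')-\overline{\beta(v',u)}\big).
\]
\end{definition}

This form is antihermitian and nondegenerate, so $(\Sol_s,\sigma)$ is a charged symplectic space. It is the enlarged phase space of \cite{HK}.

\subsection{The Teukolsky--Starobinsky identities}
Define $B_\pm$, mapping sections of $\cB(s,\mp s)$ to sections of $\cB(s,\pm s)$, by
\[
B_+=\cD_+^{2s},\qquad B_-=4^{-s}\Delta^s\cD_-^{2s}\Delta^s .
\]
In the GHP notation of \cite{HK} these are $\text{\th}^{2s}$ and $\bar\zeta^{2s}\text{\th}'^{2s}\zeta^{2s}$, with $\zeta=r-ia\cos\theta$. Since $\cD_+U=\cD_-V=0$, they act on Kruskal components as $(U\cD_+)^{2s}$ and $4^{-s}\gamma^s(V\cD_-)^{2s}\gamma^s$, where
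\[
U\cD_+=\frac{2\kappa(r^2+a^2)}{\gamma}\partial_V-U\frac{\Omega(r+r_+)}{r-r_-}\partial_{\varphi_+},\quad
V\cD_-=\frac{2\kappa(r^2+a^2)}{\gamma}\partial_U+V\frac{\Omega(r+r_+)}{r-r_-}\partial_{\varphi_+}.
\]
Thus $B_\pm$ have analytic coefficients on $\MK$, and
\begin{equation}\label{eq:BH}
(B_-u)^U=(r_+-M)^{2s}\partial_U^{2s}u^U\quad\text{on }\sH .
\end{equation}

\begin{lemma}\label{lem:intertwine}
The operators $B_\pm$ are formally self-adjoint, and $P_{\pm s}B_\pm=B_\pm P_{\mp s}$. Consequently they intertwine the Green operators.
\end{lemma}

\begin{proof}
By analyticity we may work on $\MI$. There $\cD_\pm$ are skew for $dt\,dr\,d^2\omega$, which gives the first claim, and they commute with $\cS$. Writing
\[
\cR_w=\Delta\cD_+^2+\big((w+1)\Delta'-2Z\big)\cD_++w-2(2w+1)r\partial_t ,
\]
we find from the Leibniz rule that
\[
\cD_+^n\cR_w=\cR_{w+n}\cD_+^n+n(n+2w)(\cD_+-2\partial_t)\cD_+^{n-1}.
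\]
The choice $w=-s$, $n=2s$ gives the identity for $B_+$. The one for $B_-$ follows by conjugating with $\iota$, because $\iota\cD_+\iota=\cD_-$ and
\begin{equation}\label{eq:flip}
\iota\cR_w\iota=\Delta^{-w}\cR_{-w}\Delta^w .\qedhere
\end{equation}
\end{proof}

Next let $\mathcal L_n=\partial_\theta-iY+n\cot\theta$ and $\Lambda=\mathcal L_{1-s}\cdots\mathcal L_{s-1}\mathcal L_s$, with $\Lambda=1$ for $s=0$. Set
\begin{equation}\label{eq:A}
\mathbf A=\big(\Lambda,\ 12\,\delta_{s,2}M\partial_t\big),\qquad A=4^{-s}\mathbf A^*\mathbf A=4^{-s}\big(\Lambda^*\Lambda-144\,\delta_{s,2}M^2\partial_t^2\big).
\end{equation}
Adjoints refer to $dt\,d^2\omega$, so that $\mathcal L_n^*=-(\partial_\theta+iY+(1-n)\cot\theta)$. The operator $A$ is called $A_s$ in \cite{HK}. It involves neither $r$ nor $\partial_r$, and it is tangential to $\sH$ and $\sI_-$.

\begin{theorem}[Teukolsky--Starobinsky identities \cite{SC,TP}]\label{thm:TS}
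If $P_{-s}\psi=0$, then $B_-B_+\psi=A\psi$. If $P_su=0$, then $B_+B_-u=Au$.
\end{theorem}

For separated solutions of frequency $k$, this says that the radial constant is the angular constant plus $144\,\delta_{s,2}M^2k^2$; see \cite[\S\S70, 81]{Ch} and \cite{CTdC}. Both constants are polynomials in the frequencies and the separation constant, so the identities hold for all smooth solutions. The unseparated form can be found in \cite{PW}.

\begin{lemma}\label{lem:Ainj}
The operator $A$ is injective on the space $H^\infty(\R\times\Sp)$ of functions of spin weight $s$ whose derivatives of all orders are square integrable.
\end{lemma}

\begin{proof}
If $Ay=0$, then $\Lambda y=0$ by \eqref{eq:A}. After Fourier transformation in time, $\Lambda$ becomes $e^{-ak\cos\theta}\Lambda_0e^{ak\cos\theta}$, where $\Lambda_0$ is the operator for $a=0$. Now $\Lambda_0$ maps the spin-weighted spherical harmonic ${}_sY_{\ell m}$ to $\pm\frac{(\ell+s)!}{(\ell-s)!}\,{}_{-s}Y_{\ell m}$, so it is injective.
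\end{proof}

\section{Classical field estimates}\label{sec:decay}

\subsection{Decay estimates}
On $\MI\cup\sH_-$ we use coordinates $(\ft,r,\theta,\varphi_\circ)$, where $\ft-t$ and $\varphi_\circ-\varphi$ are functions of $r$, and $(\ft,\varphi_\circ)$ equals $(\st,{}^*\varphi)$ for $r\le3M$ and $(t^*,\varphi^*)$ for $r\ge4M$. In these coordinates, let $\Db$ be the algebra generated by $\partial_\ft$, $r\partial_r$, the differential operators on the sphere, and the smooth functions of $1/r\in[0,1/r_+]$.

\begin{theorem}[Millet \cite{Mi}]\label{thm:Millet}
Let $u=G_w^-f$ with $f\in\Gamma_c(\{U<0\})$. For all $\epsilon>0$, $Q\in\Db$ and $R>r_+$ there is $C$ such that, on $\MI\cup\sH_-$,
\[
|Qu|\le Cr^{-1+\epsilon}\ip{\ft}^{-1+\epsilon},\qquad\text{and}\qquad |u|\le C\ip{\ft}^{-2+\epsilon}\ \text{ for }r\le R .
\]
\end{theorem}

The first estimate is \cite[Theorem 8.1]{Mi} combined with Sobolev embedding, and the second is contained in \cite[Theorem 1.1]{Mi}. In both, the parameter $\alpha$ is taken close to $1$. These results concern forward solutions, of any spin, in the tetrad $(\Delta l,\Delta^{-1}n,m)$. By \eqref{eq:flip}, the reflection $\iota$ turns our backward solutions into such solutions, after a complex conjugation if $w=-s$.

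\begin{corollary}\label{cor:decay}
Fix a compact set $S\subset\MK$, as well as $Q\in\Db$, $R$ and $T$. There are $C$ and $m$ such that, for all $f$ supported in $S$, the section $u=G_w^-f$ satisfies
\begin{align}
|Qu|&\le C\|f\|_{C^m}\,r^{-7/8}\ip{\ft}^{-7/8},\label{eq:global}\\
|u|&\le C\|f\|_{C^m}\,\ip{\ft}^{-3/2}\qquad(r\le R)\label{eq:local}
\end{align}
on $(\MI\cup\sH_-)\cap\{\ft\le T\}$. If $S\subset\MI$, the condition $\ft\le T$ can be dropped.
\end{corollary}

\begin{proof}
In this region $U\le-\delta$ for some $\delta>0$. Let $\chi(U)$ be $1$ for $U\le-\delta$ and $0$ for $U\ge-\delta/2$. Then $\chi u$ is the backward solution with source $\chi f+[P_w,\chi]u$. By Lemma~\ref{lem:causal}, cutting this source off in $\{V<-1\}$ makes it compactly supported in $\{U<0\}$, and does not change the solution in $\{V\ge0\}$. So Theorem~\ref{thm:Millet} gives the estimates for each $f$, with some constant. Since $G_w^-$ is continuous into $C^\infty$, the closed graph theorem bounds this constant by $C\|f\|_{C^m}$. If $S\subset\MI$, then $u=0$ for large $\ft$ by Lemma~\ref{lem:causal}.
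\end{proof}

\subsection{Boundary values}
Call $Q\in\Db$ tangential if it is built from $\partial_\ft$ and operators on the sphere.

\begin{lemma}\label{lem:traces}
Let $f\in\Gamma_c(\MK)$ and $u=G_w^-f$.
\begin{enumerate}
\item On $\sH$, the function $u^U$ vanishes for large $U$, and
\[
|\partial_U^ju^U|\le C_j|U|^{w-j}(\log|U|)^{-3/2}\qquad(U\le-2).
\]
\item The limit $\breve u=\lim_{r\to\infty}ru$ on $\sI_-$ exists, together with all tangential derivatives. For tangential $Q$ and all $r\ge R_0$ we have $|rQu|\le C_Q\ip{t^*}^{-3/4}$. In particular $\breve u\in H^\infty(\R\times\Sp)$.
\end{enumerate}
For $f$ supported in a fixed compact set, each constant is bounded by a $C^m$-norm of $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:causal}, $U$ and $V$ are bounded above on $\supp u$. On $\sH_-$ we have $u^U=(-U)^wu$, $U\partial_U=-\kappa^{-1}v_\sH$ and $\log|U|=-\kappa\ft$. So (1) follows from \eqref{eq:local} applied to $v_\sH^iu=G_w^-v_\sH^if$.

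For (2), choose $R_0\ge4M$ with $r<R_0$ on $\supp f$, and work in the coordinates $(t^*,r,\theta,\varphi^*)$, where $\partial_r=\cD_-$. Formula \eqref{eq:R} becomes
\[
\cR_w=\partial_r\Delta\partial_r+2Z\partial_r+2r\partial_{t^*}+w\big(\Delta'\partial_r+1+2\Delta'Z/\Delta-4r\partial_{t^*}\big),
\]
which shows that $P_w+2r\,\partial_{t^*}\partial_r\,r\in\Db$ for $r\ge R_0$. By \eqref{eq:global},
\[
|\partial_{t^*}\partial_r(rQu)|\le Cr^{-15/8}\ip{t^*}^{-7/8}.
\]
Since $u=0$ for large $t^*$, integration in $t^*$ gives $|\partial_r(rQu)|\le Cr^{-15/8}\ip{t^*}^{1/8}$. Hence $rQu$ converges locally uniformly as $r\to\infty$, and it varies by at most $C\ip{t^*}^{-3/4}$ on $r\ge R_0\ip{t^*}$. For $r\le R_0\ip{t^*}$, the claimed bound follows directly from \eqref{eq:global}.
\end{proof}

Now let $u=G_wf\in\cT_w$ with $f\in\Gamma_c(\cM)$. By Lemma~\ref{lem:causal}, $G_w^+f$ vanishes near $\sH$ and near $\sI_-$. So $u$ has the same boundary values as $G_w^-f$, and these depend only on $u$. Since $\cD_+\in2\partial_{t^*}+r^{-1}\Db$ for large $r$, estimate \eqref{eq:global} also gives, for $\psi\in\cT_{-s}$,
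\begin{equation}\label{eq:BI}
(B_+\psi)\,\breve{}=(2\partial_{t^*})^{2s}\breve\psi .
\end{equation}

\section{Conservation of the symplectic form}\label{sec:flux}

\subsection{The form on the boundary}

\begin{proposition}\label{prop:flux}
For $v\in\cT_{-s}$ and $u\in\cT_s$,
\begin{equation}\label{eq:flux}
\beta(v,u)=2(r_+^2+a^2)\int_\sH\overline{v^U}\,\partial_Uu^U\,dU\,d^2\omega+2\int_{\sI_-}\overline{\breve v}\,\partial_{t^*}\breve u\,dt^*d^2\omega .
\end{equation}
In particular, an element of $\cT_{\pm s}$ with vanishing boundary values is zero.
\end{proposition}

\begin{proof}
Write $v=G_{-s}f$ and $u=G_sh$ with $f,h\in\Gamma_c(\cM)$, and put $v_-=G_{-s}^-f$. We integrate \eqref{eq:current} for the pair $(v_-,u)$ over
\[
\{V\ge0,\ r\le R,\ U\ge-e^{\kappa T}\},
\]
where $v_-$ has compact support. For large $R$ and $T$, the boundary of this region misses $\supp v_-\cap\supp G_s^+h$, which is a compact subset of $\cM$. So on the boundary we may replace $u$ by $G_s^-h$ and use the estimates of Section~\ref{sec:decay}. By \eqref{eq:global}, the flux through $\{\st=-T\}$ tends to zero as $T\to\infty$. Thus $\beta(v,u)=\ip{f,u}$ is the sum of the inward fluxes through $\sH$ and $\{r=R\}$.

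By \eqref{eq:R}, the inward flux through $\{r=R\}$ is $\int\fj\,dt\,d^2\omega$, where in Boyer--Lindquist coordinates
\[
\fj=-\varrho^2J^r=\Delta(\bar v_-\partial_ru-u\partial_r\bar v_-)+s\Delta'\bar v_-u .
\]
Inserting $\partial_r=\cD_-+Z/\Delta$ and using \eqref{eq:global}, we get
\[
\fj=\bar v_-Zu-uZ\bar v_-+O\big(R^{-3/4}\ip{t^*}^{-7/4}\big).
\]
By Lemma~\ref{lem:traces}(2) and dominated convergence, this flux tends to $\int_{\sI_-}(\overline{\breve v}\partial_{t^*}\breve u-\breve u\partial_{t^*}\overline{\breve v})$ as $R\to\infty$.

On $\sH_-$ the inward flux is $-\fj\,d\,\st\,d^2\omega$. Here we insert $\partial_r=\cD_+-Z/\Delta$, together with $Z=(r_+^2+a^2)v_\sH$ and $\Delta'=2\kappa(r_+^2+a^2)$. The result is
\[
(r_+^2+a^2)\big(\overline{v^U}\partial_Uu^U-u^U\partial_U\overline{v^U}\big)\,dU\,d^2\omega .
\]
The current has analytic coefficients, so this expression is valid on all of $\sH$. An integration by parts on each boundary component, justified by Lemma~\ref{lem:traces}, gives \eqref{eq:flux}. The last claim holds because $\beta$ is nondegenerate.
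\end{proof}

\subsection{The physical phase space}
As in \cite{HK}, the physical subspace is
\[
\Sol_{s,p}=\{(u,v)\in\Sol_s:\ v=B_-u,\ v\in A\cT_{-s}\}.
\]
Elements $\psi\in\cT_{-s}$ will be called Hertz potentials. They are the complex conjugates of the potentials in the ingoing radiation gauge. We put $\phi_\psi=(B_+\psi,A\psi)$.

\begin{proposition}\label{prop:Hertz}
The map $\psi\mapsto\phi_\psi$ is a bijection from $\cT_{-s}$ onto $\Sol_{s,p}$. For $\psi=G_{-s}f$ and $\psi'=G_{-s}h$,
\begin{equation}\label{eq:sigmaHertz}
\sigma(\phi_\psi,\phi_{\psi'})=2(-1)^s\beta(A\psi,B_+\psi')=2(-1)^s\ip{f,B_+B_-B_+G_{-s}h},
\end{equation}
and this form is nondegenerate.
\end{proposition}

\begin{proof}
We first show that $B_\pm$ is injective on $\cT_{\mp s}$. We may assume $s\ge1$. Let $y$ lie in one of the two kernels. Then $Ay=0$ by Theorem~\ref{thm:TS}, so $\breve y=0$ by Lemma~\ref{lem:Ainj}. By Proposition~\ref{prop:flux}, it remains to see that $y^U=0$ on $\sH$.

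If $y\in\cT_s$, then \eqref{eq:BH} shows that $y^U|_\sH$ is a polynomial in $U$. It vanishes for large $U$, hence identically. If $y\in\cT_{-s}$, parametrize the two halves of $\sH$ by $U=\pm e^{-\kappa\tau}$ and the angle $\varphi_++\Omega\tau$, so that $\partial_t=\partial_\tau$. On each half, $y=(-U)^sy^U$ belongs to $H^\infty(\R\times\Sp)$. Indeed, it decays exponentially as $\tau\to+\infty$, and for $\tau\to-\infty$ it either vanishes or obeys \eqref{eq:global}. So Lemma~\ref{lem:Ainj} applies again.

By Lemma~\ref{lem:intertwine} and Theorem~\ref{thm:TS}, $\phi_\psi=(B_+\psi,B_-B_+\psi)$ lies in $\Sol_{s,p}$, and it determines $\psi$. If $(u,A\psi)\in\Sol_{s,p}$, then $B_-(u-B_+\psi)=0$, so $u=B_+\psi$. This proves bijectivity.

By Lemma~\ref{lem:intertwine}, $\beta(A\psi,B_+\psi')=\ip{f,B_+B_-B_+G_{-s}h}$. This is antihermitian in $(f,h)$, because $B_\pm^*=B_\pm$ and $G_s^*=-G_{-s}$. Formula \eqref{eq:sigmaHertz} follows, and nondegeneracy follows from the injectivity of $B_\pm$.
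\end{proof}

\section{The Unruh state}\label{sec:state}

\subsection{The CCR-algebra and its states}
The algebra $\cA_s$ is the unital $*$-algebra generated by elements $\Phi(\phi)$, antilinear in $\phi\in\Sol_s$, with the relations
\[
[\Phi(\phi),\Phi(\phi')]=0,\qquad[\Phi(\phi),\Phi(\phi')^*]=i\sigma(\phi,\phi').
\]
The subalgebra generated by $\Sol_{s,p}$ is $\cA_{s,p}$. By Proposition~\ref{prop:Hertz}, it is the CCR-algebra of the Hertz potentials with the form \eqref{eq:sigmaHertz}. This completes the proof of parts (1) and (2) of Theorem~\ref{thm:main}.

Two sesquilinear forms $w^\pm\ge0$ on $\Sol_{s,p}$ with $w^+-w^-=i\sigma$ determine a quasi-free state on $\cA_{s,p}$ with two-point function $w^+$ \cite[Chapter 17]{DG}. For test sections on $\cM$ put
\[
W^\pm(f,h)=w^\pm\big(\phi_{G_{-s}\bar f},\,\phi_{G_{-s}h}\big).
\]
The state is \emph{Hadamard} if $W^\pm$ are bidistributions and $\WF'(W^\pm)\subset\cN^\pm\times\cN^\pm$. The test sections of \cite{HK} differ from ours by the factor $\varrho^2$, which has no effect on this condition.

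\subsection{Definition of the Unruh state}
Let $f\in\Gamma_c(\MK)$ be a section of $\cB(s,-s)$, and let $\psi=G_{-s}^-f$. Define
\[
F_\sH f=2(r_+-M)^s(r_+^2+a^2)^{1/2}\,\partial_U^s(B_+\psi)^U\big|_\sH,\qquad F_\sI f=2\,\mathbf A\,\partial_{t^*}^s\breve\psi .
\]
With $\lambda_\pm(k)=\max(\pm k,0)^{1/2}$, set
\[
K_\sH^\pm f=\lambda_\pm(i\partial_U)F_\sH f,\qquad K_\sI^\pm f=\lambda_\pm(i\partial_{t^*})F_\sI f .
\]
By Lemma~\ref{lem:traces}(2), $K_\sI^\pm$ is a continuous map into $L^2(\sI_-)$. On the horizon some care is needed, because $F_\sH f$ need not be square integrable in $U$.

\begin{lemma}\label{lem:KH}
$K_\sH^\pm$ is a continuous map from $\Gamma_c(\MK)$ to $L^2(\sH,dU\,d^2\omega)$, and
\begin{equation}\label{eq:diff}
\ip{K_\sH^+f,K_\sH^+h}-\ip{K_\sH^-f,K_\sH^-h}=\int_\sH\overline{F_\sH f}\;i\partial_UF_\sH h\;dU\,d^2\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=F_\sH f$. Since $B_+\psi=G_s^-B_+f$, Lemma~\ref{lem:traces}(1) shows that $y$ vanishes for large $U$, and that $|y|+|U\partial_Uy|\le C(\log|U|)^{-3/2}$ for $U\le-2$. Take a partition of unity $\sum_{n\ge0}\alpha_n(U)=1$ with $\supp\alpha_0\subset(-e^2,\infty)$ and, for $n\ge1$, $\supp\alpha_n\subset(-e^{n+2},-e^{n})$ and $|U\alpha_n'|\le C$. Then for $n\geq1$,
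\[
\|\lambda_\pm(i\partial_U)\alpha_ny\|^2\le\|\alpha_ny\|\,\|\partial_U(\alpha_ny)\|\le Cn^{-3}.
\]
So $\sum_n\lambda_\pm(i\partial_U)\alpha_ny$ converges in $L^2$, with a bound by a $C^m$-norm of $f$. This sum is what we mean by $K_\sH^\pm f$. It does not depend on the partition, since its Fourier transform is $\lambda_\pm(k)/k$ times that of $i\partial_Uy\in L^2$. Formula \eqref{eq:diff} holds for the partial sums because $\lambda_+^2-\lambda_-^2=k$, and it passes to the limit by dominated convergence.
\end{proof}

For $f\in\Gamma_c(\cM)$, the vectors $K_\#^\pm f$ depend only on $G_{-s}f$. By Proposition~\ref{prop:Hertz}, the following forms are therefore well defined on $\Sol_{s,p}$.

\begin{definition}\label{def:Unruh}
For $f,h\in\Gamma_c(\cM)$, the two-point functions of the Unruh state are
\[
w^\pm\big(\phi_{G_{-s}f},\phi_{G_{-s}h}\big)=\ip{K_\sH^\pm f,K_\sH^\pm h}+\ip{K_\sI^\pm f,K_\sI^\pm h}.
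\]
\end{definition}

\begin{remark}
This is the state of \cite{HK}. The horizon term is written in the same way there. By \eqref{eq:A}, the term at null infinity equals $4^{s+1}\ip{\partial_{t^*}^s\breve\psi,\lambda_\pm^2(i\partial_{t^*})A\,\partial_{t^*}^s\breve\psi'}$, which is their expression after substituting $\breve\psi=A^{-1}\breve v$.
\end{remark}

\subsection{Positivity}

\begin{theorem}\label{thm:state}
We have $w^\pm\ge0$ and $w^+-w^-=i\sigma$. Hence $w^\pm$ define a quasi-free state on $\cA_{s,p}$.
\end{theorem}

\begin{proof}
Positivity is clear from the definition. Let $\psi=G_{-s}f$ and $\psi'=G_{-s}h$, and put $u=B_+\psi$, $u'=B_+\psi'$. Insert \eqref{eq:flux} into \eqref{eq:sigmaHertz}, and use $A\psi=B_-u$ with \eqref{eq:BH} on $\sH$, and \eqref{eq:BI} on $\sI_-$. This gives
\begin{align*}
i\sigma(\phi_\psi,\phi_{\psi'})={}&4(-1)^s(r_+^2+a^2)(r_+-M)^{2s}\int_\sH\overline{\partial_U^{2s}u^U}\;i\partial_Uu'^U\\
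&+4(-1)^s\int_{\sI_-}\overline{4^sA\breve\psi}\;i\partial_{t^*}^{2s+1}\breve\psi' .
\end{align*}
Now integrate by parts $s$ times in each term. On $\sH$ the boundary terms are $O((\log|U|)^{-3})$ by Lemma~\ref{lem:traces}(1), so they vanish. With \eqref{eq:A} we obtain
\[
i\sigma(\phi_\psi,\phi_{\psi'})=\int_\sH\overline{F_\sH f}\,i\partial_UF_\sH h+\int_{\sI_-}\overline{F_\sI f}\,i\partial_{t^*}F_\sI h .
\]
By \eqref{eq:diff} and its analogue on $\sI_-$, this is $(w^+-w^-)(\phi_\psi,\phi_{\psi'})$.
\end{proof}

This proves part (3) of Theorem~\ref{thm:main}.

\section{The Hadamard property of the Unruh state}\label{sec:Had}

In this section all test sections take values in $\cB(s,-s)$, and we write $P=P_{-s}$, $G=G_{-s}$ and $G^-=G^-_{-s}$.

\subsection{Reduction to the maps \texorpdfstring{$K^\pm_\#$}{K}}
Let $K$ be a continuous linear map from $\Gamma_c(O)$ to a Hilbert space. In a chart and a frame near $x\in O$, consider the test sections
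\[
f_\eta(y)=\chi(y)e^{-i\eta\cdot y},\qquad\chi(x)\ne0 .
\]
Following \cite{SVW}, we call $K$ \emph{regular} at $(x,\xi)$ if, for some cutoff $\chi$, the norm $\|Kf_\eta\|$ decreases rapidly for $\eta$ in a conic neighbourhood of $\xi$. The remaining nonzero covectors form $\WF(K)$.

By the uniform boundedness principle, $\WF(K)$ is the closure of the union of the wavefront sets of the scalar distributions $\ip{e,K\,\cdot\,}$. So it does not depend on the chart or the frame. Moreover, if $KP=0$, propagation of singularities for these scalar distributions shows that $\WF(K)$ is contained in $\cN$ and is a union of null bicharacteristics of $O$. This applies to $K_\#^\pm$ on $\cM$.

\begin{lemma}\label{lem:reduction}
If $\WF(K_\#^\pm)\subset\cN^\pm$ over $\cM$ for $\#=\sH$ and $\#=\sI$, then the Unruh state is Hadamard.
\end{lemma}

\begin{proof}
We have $W^\pm(f,h)=\sum_\#\ip{K_\#^\pm\bar f,K_\#^\pm h}$, and $\|K_\#^\pm f_\eta\|$ is always polynomially bounded. By the Cauchy--Schwarz inequality,
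\[
\WF'(W^\pm)\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o),
\]
where $o$ is the zero section. In particular $\WF'(W^+)$ and $\WF'(W^-)$ are disjoint, so both lie in $\WF'(W^+-W^-)$. By Theorem~\ref{thm:state} and \eqref{eq:sigmaHertz}, $W^+-W^-$ arises from the kernel of $G$ by applying a differential operator. So \eqref{eq:WFG} excludes the zero section in either factor.
\end{proof}

\subsection{The exterior region}
Let $\fh=H^1(\R;L^2(\Sp))$, in the variables $(\st,\theta,\varphi_+)$ on $\sH_-$ and $(t^*,\theta,\varphi^*)$ on $\sI_-$, with two components in the second case. In these variables $v_\#$ is the derivative along $\R$. For $f\in\Gamma_c(\MI)$, the function $F_\sH f$ is supported in $\{U\le-\delta\}$ for some $\delta>0$. We need three facts about $F_\#$ on $\Gamma_c(\MI)$.

\begin{itemize}
\item[(a)] For $f$ supported in a fixed compact set, $\|F_\#f\|_\fh\le C\|f\|_{C^m}$. This follows from Lemma~\ref{lem:traces}.
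\item[(b)] $F_\#$ commutes with the flows of $\partial_t$ and $\partial_\varphi$, which act unitarily on $\fh$. For $F_\sH$, note that $\partial_U^s(-U)^s$ is a polynomial in $v_\sH$ on $\sH_-$.
\item[(c)] We have
\[
\|K_\#^\pm f\|^2=\int\nu_\#^\pm(k)\,\|\widehat{F_\#f}(k)\|^2_{L^2(\Sp)}\,dk,\qquad
\nu_\sI^\pm=\lambda_\pm^2,\quad\nu_\sH^\pm(k)=\frac{\pm k}{1-e^{\mp2\pi k/\kappa}} .
\]
\end{itemize}
For $\sH$, (c) is the usual thermal form of the Kruskal vacuum on $\sH_-$ \cite{Un,DMP}. It holds for compactly supported functions on $\sH_-$, and extends to $F_\sH f$ because the partial sums in the proof of Lemma~\ref{lem:KH} converge in $\fh$. Note that $0\le\nu_\#^\pm\le C\ip{k}$, and that $\nu_\#^\pm$ decreases rapidly as $\pm k\to-\infty$.

\begin{lemma}\label{lem:spectral}
If $x\in\MI$ and $\pm\xi(v_\#)<0$, then $K_\#^\pm$ is regular at $(x,\xi)$.
\end{lemma}

\begin{proof}
Choose a chart in which $v_\#$ is a coordinate field, and a frame invariant under its flow. Put $k_0=\eta(v_\#)$. For $\eta$ in a small cone around $\xi$ we have $\pm k_0\le-c|\eta|$. Since $(iv_\#-k_0)^jf_\eta=((iv_\#)^j\chi)e^{-i\eta\cdot y}$, facts (a) and (b) give
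\[
\|(iv_\#-k_0)^jF_\#f_\eta\|_\fh\le C_j\ip{\eta}^m,
\]
with $m$ independent of $j$. Considering separately the cases $|k-k_0|\ge|k_0|/2$ and $|k-k_0|<|k_0|/2$, we also have
\[
\nu_\#^\pm(k)\le C_N\ip{k_0}^{-2N}\ip{k}^2\ip{k-k_0}^{2N}.
\]
Now (c) yields $\|K_\#^\pm f_\eta\|\le C_N\ip{\eta}^{m-N}$ for all $N$.
\end{proof}

The covectors missed by this lemma are the superradiant ones and their limits. They are covered by the next result, which is the key step.

\begin{proposition}\label{prop:barrier}
Let $(x,\xi)\in\cN^+$ with $x\in\MI$ and $\xi(v_\#)\le0$. Then $K_\#^+$ and $K_\#^-$ are both regular at $(x,\xi)$ and at $(x,-\xi)$.
\end{proposition}

\begin{proof}
Take $r_0$ from Lemma~\ref{lem:barrier}. Since $\xi(\partial_\varphi)\ne0$, the point $x$ is off the axis, and we can use Boyer--Lindquist coordinates and Kinnersley components near it. To a covector $\eta$ with $\eta_\varphi\ne0$ we attach the Killing field
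\[
X=\partial_t-(\eta_t/\eta_\varphi)\,\partial_\varphi,\qquad\eta(X)=0 .
\]
Being timelike is an open condition. So there are a compact interval $I\subset(r_+,\infty)$ around $r_0$ with $r(x)\notin I$, and a conic neighbourhood $\mathcal C$ of $\{\xi,-\xi\}$, with the following properties. For $\eta\in\mathcal C$ we have $|\eta|\le C|\eta_\varphi|$, and $X$ stays in a compact family of Killing fields which are timelike on $\{r\in I\}$. Choose $\chi$ supported on the same side of $\{r\in I\}$ as $x$. Let $\eta\in\mathcal C$ with $|\eta|\ge1$, and put $\psi=G^-f_\eta$. All constants below are independent of $\eta$.

\smallskip\noindent
\emph{Step 1: derivatives along $X$.} Since $\eta(X)=0$, we have $X^jf_\eta=(X^j\chi)e^{-i\eta\cdot y}$. Applying \eqref{eq:local} to $X^j\psi=G^-X^jf_\eta$ gives
\begin{equation}\label{eq:step1}
|X^j\psi|\le C_j|\eta|^m\ip{t}^{-3/2}\quad\text{on }\{r\in I\},
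\end{equation}
with $m$ independent of $j$.

\smallskip\noindent
\emph{Step 2: all derivatives.} Where $X$ is timelike, the quadratic form
\[
\zeta\mapsto g^{-1}(\zeta,\zeta)-2\,\zeta(X)^2/g(X,X)
\]
is negative definite. So $P_X=P-2\varrho^2g(X,X)^{-1}X^2$ is elliptic on $\{r\in I\}$, uniformly in $t$ and $\eta$. There $P\psi=0$, and hence
\[
P_XX^j\psi=-2\varrho^2g(X,X)^{-1}X^{j+2}\psi .
\]
Fix a smaller compact interval $I'$ around $r_0$, in the interior of $I$. Interior elliptic estimates and induction on $q$ bound the $H^{2q}$-norm of $\psi$ on $\{|t-n|\le1,\ r\in I'\}$ by the $L^2$-norms of $\psi,X\psi,\dots,X^{2q}\psi$ on $\{|t-n|\le2,\ r\in I\}$. By \eqref{eq:step1} and Sobolev embedding, for all $N$ and all $n\in\mathbb Z$,
\begin{equation}\label{eq:step2}
\|\psi\|_{C^N(\{|t-n|\le1,\ r\in I'\})}\le C_N|\eta|^m\ip{n}^{-3/2}.
\end{equation}
Here and below, the norms are taken invariant under time translation.

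\smallskip\noindent
\emph{Step 3: moving the source to the barrier.} Let $\chi_1(r)$ be locally constant outside $I'$, equal to $0$ on the side containing $x$, and equal to $1$ on the other side. By Lemma~\ref{lem:barrier}, $\chi_1=1$ near the boundary component $\#$. Take $\alpha\in C_c^\infty(-1,1)$ with $\sum_n\alpha(t-n)=1$. Then
\[
P(\chi_1\psi)=[P,\chi_1]\psi=\sum_nh_n,\qquad h_n=\alpha(t-n)[P,\chi_1]\psi\in\Gamma_c(\MI).
\]
We have $h_n=0$ for large $n$, and by Lemma~\ref{lem:causal}, $G^-h_n$ is supported in $\{t^*\le n+C,\ \st\le n+C\}$. So $\sum_nG^-h_n$ is locally finite on $\MI$, up to and including $\sH_-$ and $\sI_-$. It equals $\chi_1\psi$ on $\MI$, because the difference is a solution supported in the causal past of $\supp\chi$. Taking boundary values, we get $F_\#f_\eta=\sum_nF_\#h_n$.

Up to time translation, all $h_n$ are supported in one compact set. So (a), (b) and \eqref{eq:step2} give, for some $m'$ and every $N$,
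\begin{equation}\label{eq:step3}
\|\partial_\varphi^NF_\#f_\eta\|_\fh\le C_N\sum_n\|h_n\|_{C^{m'+N}}\le C_N'|\eta|^m .
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} On the other hand, $(i\partial_\varphi-\eta_\varphi)^Nf_\eta=((i\partial_\varphi)^N\chi)e^{-i\eta\cdot y}$. After enlarging $m$ once, (a) and (b) therefore give
\[
\|(i\partial_\varphi-\eta_\varphi)^NF_\#f_\eta\|_\fh\le C_N|\eta|^m .
\]
The operator $i\partial_\varphi$ is self-adjoint on $\fh$, and $|\eta_\varphi|^N\le2^N(|\mu|^N+|\mu-\eta_\varphi|^N)$ for all real $\mu$. Together with \eqref{eq:step3}, this shows that $\|F_\#f_\eta\|_\fh\le C_N|\eta|^{m-N}$ for all $N$. By (c), $\|K_\#^\pm f_\eta\|\le C\|F_\#f_\eta\|_\fh$.
\end{proof}

\begin{corollary}\label{cor:exterior}
Over $\MI$ we have $\WF(K_\#^\pm)\subset\cN^\pm$.
\end{corollary}

\begin{proof}
We must show that for $(x,\xi)\in\cN^+$, the map $K_\#^-$ is regular at $(x,\xi)$ and $K_\#^+$ is regular at $(x,-\xi)$. This is Lemma~\ref{lem:spectral} if $\xi(v_\#)>0$, and Proposition~\ref{prop:barrier} otherwise.
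\end{proof}

\subsection{Geodesics ending at the horizon}
A null geodesic which is tangent to $\sH$ at one point is a generator of $\sH$. So a null geodesic from $\cM$ which meets $\sH$ crosses it transversally. At the crossing point, its covector $\zeta\in\cN^\pm$ satisfies $\pm\zeta(\partial_U)>0$.

\begin{proposition}\label{prop:horizon}
Let $(x,\xi)\in\cN^\mp$ with $x\in\cM$, and suppose that its null geodesic meets $\sH$. Then $K_\sH^\pm$ and $K_\sI^\pm$ are regular at $(x,\xi)$.
\end{proposition}

\begin{proof}
Let $p$ be the crossing point. Choose a relatively compact neighbourhood $O\subset\MK$ of $p$, and $\chi_0\in C_c^\infty(\R_U)$ with $\chi_0=1$ on $O\cap\sH$. By propagation of singularities in $\cM$, we may assume that the geodesic segment from $p$ to $x$ lies in $O$. Split
\[
K_\sH^\pm=K_0+K_1,\qquad K_0=\lambda_\pm(i\partial_U)\chi_0F_\sH,\qquad K_1=\lambda_\pm(i\partial_U)(1-\chi_0)F_\sH .
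\]

Consider $K_1$ and $K_\sI^\pm$ on $\Gamma_c(O)$. They annihilate $Pf$ for every $f\in\Gamma_c(O)$, because $G^-Pf=f$ is supported in $O$. They also annihilate every $f$ supported in $\{V<0\}$, because then $G^-f$ is supported in $\{V<0\}$. The geodesic enters $O\cap\{V<0\}$ at $p$. So by propagation of singularities in $O$, both maps are regular at $(x,\xi)$.

It remains to treat $K_0$. For $f\in\Gamma_c(\cM)$ we have $G^-f=Gf$ near $\sH$. So the kernel of $\chi_0F_\sH$ is obtained from that of $G$ by differentiating, restricting the first variable to $\sH$, and multiplying by $\chi_0$. By \eqref{eq:WFG} and the restriction theorem, its primed wavefront set consists of points $(z,\zeta|_{T\sH};y,\eta)$ with $(z,\zeta)\sim(y,\eta)$. At such a point $\eta\neq0$, and $\pm\zeta(\partial_U)<0$ if $\eta\in\cN^\mp$.

Choose $\supp\chi$ and a closed cone $\mathcal C$ around $\xi$ so small that all null covectors in $\supp\chi\times\mathcal C$ lie in $\cN^\mp$. Let $\alpha_j$ be a finite partition of unity on $\Sp$, subordinate to charts. The Fourier transform of $\alpha_j\chi_0F_\sH f_\eta$, with $k$ dual to $U$ and $k'$ dual to the angles, then decreases rapidly in $(k,k',\eta)$ on the closed cone $\{\pm k\ge0,\ \eta\in\mathcal C\cup\{0\}\}$. Since $\lambda_\pm$ is supported in $\{\pm k\ge0\}$, Plancherel's theorem shows that $\|K_0f_\eta\|$ decreases rapidly on $\mathcal C$.
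\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only part (4) is left. By Lemma~\ref{lem:reduction}, it suffices to show that $K_\#^\pm$ is regular at every $(x,\xi)\in\cN^\mp$ with $x\in\cM$. For $x\in\MI$ this is Corollary~\ref{cor:exterior}.

Otherwise $x$ lies in the compact set $\{0\le\tilde U\le\tilde U(x),\ 0\le\tilde V\le\tilde V(x)\}$. Since $\MK$ is globally hyperbolic, the null geodesic of $(x,\xi)$ leaves this set towards the past. By Lemma~\ref{lem:causal}, it either enters $\MI$ or meets $\sH$. In the first case we use Corollary~\ref{cor:exterior} and propagation of singularities, and in the second Proposition~\ref{prop:horizon}.
\end{proof}

\appendix
\section{List of notations}
\begin{itemize}
\item $\MK\supset\cM\supset\MI$: Kruskal extension, physical spacetime, exterior.
\item $\sH$, $\sI_-$ and $v_\sH$, $v_\sI$: the past boundary components and their Killing fields.
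\item $P_w$, $G_w^\pm$, $\cT_w$: Teukolsky operator times $\varrho^2$, Green operators, space-compact solutions.
\item $u$, $u^U$, $\breve u$: Kinnersley component, Kruskal component, radiation field on $\sI_-$.
\item $B_\pm$ and $A=4^{-s}\mathbf A^*\mathbf A$: radial and angular Teukolsky--Starobinsky operators.
\item $F_\#$ and $K_\#^\pm$: boundary data and their positive and negative frequency parts.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ba} C.~B\"ar, Green-hyperbolic operators on globally hyperbolic spacetimes, Comm. Math. Phys. 333 (2015).
\bibitem{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.
\bibitem{BCJR} D.~Bini, C.~Cherubini, R.~T.~Jantzen, R.~Ruffini, Teukolsky master equation: de Rham wave equation for the gravitational and electromagnetic fields in vacuum, Prog. Theor. Phys. 107 (2002).
\bibitem{CCH} P.~Candelas, P.~Chrzanowski, K.~W.~Howard, Quantization of electromagnetic and gravitational perturbations of a Kerr black hole, Phys. Rev. D 24 (1981).
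\bibitem{CTdC} M.~Casals, R.~Teixeira da Costa, The Teukolsky--Starobinsky constants: facts and fictions, arXiv:2102.06734.
\bibitem{Ch} S.~Chandrasekhar, \emph{The Mathematical Theory of Black Holes}, Oxford University Press, 1983.
\bibitem{DRS} M.~Dafermos, I.~Rodnianski, Y.~Shlapentokh-Rothman, Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$, Ann. of Math. 183 (2016).
\bibitem{DMP} C.~Dappiaggi, V.~Moretti, N.~Pinamonti, Rigorous construction and Hadamard property of the Unruh state in Schwarzschild spacetime, Adv. Theor. Math. Phys. 15 (2011).
\bibitem{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.
\bibitem{DH} J.~J.~Duistermaat, L.~H\"ormander, Fourier integral operators II, Acta Math. 128 (1972).
\bibitem{GHW} C.~G\'erard, D.~H\"afner, M.~Wrochna, The Unruh state for massless fermions on Kerr spacetime and its Hadamard property, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
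\bibitem{GMW} C.~G\'erard, M.~Molodyk, M.~Wrochna, Hadamard states for linearized gravity on asymptotically flat spacetimes, arXiv:2610.31214.
\bibitem{HK24} D.~H\"afner, C.~Klein, Hadamard property of the Unruh state for massless fermions on Kerr spacetime: the large $a$ case, Lett. Math. Phys. 114 (2024), 119.
\bibitem{HK} D.~H\"afner, C.~Klein, The Unruh state for bosonic Teukolsky fields on subextreme Kerr spacetimes, arXiv:2602.09796.
\bibitem{Hol} S.~Hollands, \emph{Aspects of Quantum Field Theory in Curved Spacetime}, PhD thesis, University of York, 2000.
\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1990.
\bibitem{IZ} C.~Iuliano, J.~Zahn, Canonical quantization of Teukolsky fields on Kerr background, arXiv:2307.07467.
\bibitem{Kl} C.~Klein, Construction of the Unruh state for a real scalar field on the Kerr--de Sitter spacetime, Ann. Henri Poincar\'e 24 (2023).
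\bibitem{Kl25} C.~Klein, Exploring quantum fields in rotating black holes, arXiv:2510.17623.
\bibitem{Mi} P.~Millet, Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range $|a|<M$, arXiv:2302.06946.
\bibitem{Mo} V.~Moretti, Quantum out-states holographically induced by asymptotic flatness: invariance under spacetime symmetries, energy positivity and Hadamard property, Comm. Math. Phys. 279 (2008).
\bibitem{ON} B.~O'Neill, \emph{The Geometry of Kerr Black Holes}, A~K~Peters, 1995.
\bibitem{PW} A.~Pound, B.~Wardell, Black hole perturbation theory and gravitational self-force, arXiv:2101.04592.
\bibitem{Ra} M.~J.~Radzikowski, Micro-local approach to the Hadamard condition in quantum field theory on curved space-time, Comm. Math. Phys. 179 (1996).
\bibitem{SV} H.~Sahlmann, R.~Verch, Passivity and microlocal spectrum condition, Comm. Math. Phys. 214 (2000).
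\bibitem{SC} A.~A.~Starobinsky, S.~M.~Churilov, Amplification of electromagnetic and gravitational waves scattered by a rotating black hole, Sov. Phys. JETP 38 (1974).
\bibitem{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh--Schlieder theorems, J. Math. Phys. 43 (2002).
\bibitem{Teu} S.~A.~Teukolsky, Perturbations of a rotating black hole I, Astrophys. J. 185 (1973).
\bibitem{TP} S.~A.~Teukolsky, W.~H.~Press, Perturbations of a rotating black hole III, Astrophys. J. 193 (1974).
\bibitem{Un} W.~G.~Unruh, Notes on black-hole evaporation, Phys. Rev. D 14 (1976).
\end{thebibliography}

\end{document}
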